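# A short proof of the radial Coulomb–Sobolev inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mallick and Nguyen found the optimal range of the Gagliardo–Nirenberg inequality for radial functions in fractional Coulomb–Sobolev spaces. We give a short, self-contained proof of their theorem for all parameters, including the endpoint. It uses only averages over balls, Hölder's inequality and geometric series. It also shows that the Coulomb energy can be replaced by a weaker central Morrey norm.

## 1. Introduction

Let $d\ge2$, $0<s\le1$, $1\le p,q<\infty$ and $0<\alpha<d$. Write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^d)$, and set

$$
[g]^p=\iint\frac{|g(x)-g(y)|^p}{|x-y|^{d+sp}}\,dx\,dy\quad(s<1),\qquad [g]=\|\nabla g\|_p\quad(s=1),
$$

$$
E(g)=\iint\frac{|g(x)|^q|g(y)|^q}{|x-y|^{d-\alpha}}\,dx\,dy .
$$

Throughout, $1<\gamma<\infty$ and $\beta_1,\beta_2>0$, and we assume

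$$
p\beta_1+2q\beta_2=1,\qquad (d-sp)\beta_1+(d+\alpha)\beta_2=\frac d\gamma,\qquad p(d+\alpha)\ne2q(d-sp). \tag{1}
$$

Put

$$
\kappa=\beta_1\gamma+\frac{d+\alpha-2}{d-1}\,\beta_2\gamma .
$$

**Theorem** (Mallick–Nguyen [10, Theorem 1.3]). *Let $1<\alpha<d$, and suppose that either*

*(i) $\kappa>1$, or*

*(ii) $\kappa=1$ and $q(1-sp)=p$.*

*Then there is a constant $C$ such that*

$$
\|g\|_\gamma\le C\,[g]^{p\beta_1}E(g)^{\beta_2}\qquad\text{for all radial } g\in C_c^1(\mathbb R^d). \tag{2}
$$

### Earlier results and proofs

Inequalities of this type go back to Lions [7]. Without symmetry, the optimal condition is $(\beta_1+\beta_2)\gamma\ge1$; see [8]. Ruiz [12] discovered the radial improvement for $d=3$, $s=1$, $p=q=\alpha=2$. It was extended by Mercuri, Moroz and Van Schaftingen [11] and by Bellazzini, Ghimenti and Ozawa [3].

Bellazzini, Ghimenti, Mercuri, Moroz and Van Schaftingen [2] settled the case $p=2$ for all $s>0$. Their proof combines Ruiz's weighted lower bound for $E$ with De Nápoli's pointwise estimate when $s>1/2$, and with Rubin's radial Stein–Weiss inequality when $s\le1/2$.

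For general $p$, the only proof we know is that of [10]. It relies on four results:

- the non-radial inequality of [8];
- the radial Caffarelli–Kohn–Nirenberg inequalities of [9];
- Ruiz's weighted bound;
- a fractional Strauss lemma, derived from the Morrey embedding.

It then treats three ranges of parameters, one of which splits into three cases with further subcases.

### What is new

The contribution of this paper is the proof in Section 2. It uses none of the results above and quotes no embedding theorem. Its only two cases are the alternatives (i) and (ii) of the statement.

The proof gives a stronger inequality. Let $B_R=B(0,R)$ and

$$
\lambda=\frac{d-\alpha}2,\qquad M(g)=\sup_{R>0}\Big(R^{-\lambda}\int_{B_R}|g|^q\Big)^{1/q}.
$$

Since $|x-y|\le2R$ on $B_R\times B_R$, we have the familiar bound

$$
M(g)^{2q}\le2^{d-\alpha}E(g). \tag{3}
$$

Under the hypotheses of the Theorem we shall prove, for all radial $g\in C_c^1(\mathbb R^d)$, that

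$$
\|g\|_\gamma\le C\,[g]^{a}M(g)^{1-a},\qquad a=p\beta_1\in(0,1). \tag{4}
$$

As $1-a=2q\beta_2$, inequalities (3) and (4) imply (2).

The idea is to interpolate the difference of two ball averages of $g$, instead of $g$ itself. Such a difference is controlled by $[g]$ in $L^r$ for every $r\ge p$. The key observation is that, for radial $g$, it is also controlled by $M(g)$ in $L^t$ for every

$$
t>\tau:=\frac{2q(d-1)}{d+\alpha-2}=\frac{q(d-1)}{d-1-\lambda}.
$$

Moreover,

$$
\kappa=\gamma\Big(\frac ap+\frac{1-a}{\tau}\Big). \tag{5}
$$

So (i) is exactly the condition under which Hölder's inequality, with weights $a$ and $1-a$, combines these two bounds into a bound in $L^\gamma$.

Several of the devices we use are classical. Summing over dyadic scales is the usual Littlewood–Paley approach to interpolation inequalities [1, Chapter 2]. Lemma 1 is the geometric fact behind radial decay estimates such as those of Strauss [13] and Lions [6]. In case (ii) we adapt Brezis's proof of the fractional Sobolev inequality, presented in [4, Section 5], which optimizes a radius pointwise as in Hedberg [5].

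## 2. The proof

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the dimension and the exponents.

### 2.1. Normalization

Let

$$
\mu=\frac dp-s,\qquad \nu=\frac{d+\alpha}{2q}.
$$

A change of variables gives, for $h>0$,

$$
[g(h\,\cdot)]=h^{-\mu}[g],\qquad M(g(h\,\cdot))=h^{-\nu}M(g). \tag{6}
$$

The assumptions (1) give

$$
\frac d\gamma=a\mu+(1-a)\nu,\qquad \mu\ne\nu. \tag{7}
$$

Thus (4) is invariant under $g\mapsto c\,g(h\,\cdot)$ for $c,h>0$. If $g\not\equiv0$, then $[g]$ and $M(g)$ are positive and finite. Since $\mu\neq\nu$, we can choose $c$ and $h$ to make both equal to $1$. It therefore suffices to prove that

$$
[g]=M(g)=1\quad\Longrightarrow\quad\|g\|_\gamma\lesssim1 .
$$

### 2.2. Ball averages

Define

$$
A_hf(x)=\frac1{|B_h|}\int_{B(x,h)}f,\qquad \Delta_h=A_h-A_{2h}.
$$

Radial symmetry enters only through the following lemma.

**Lemma 1.** *If $f\ge0$ is radial and measurable, then for all $x\in\mathbb R^d$ and $h>0$,*

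$$
A_hf(x)\lesssim\frac1{h\,(h+|x|)^{d-1}}\int_{B_{h+|x|}}f .
$$

*Proof.* We have $B(x,h)\subset B_{h+|x|}$, which gives the claim when $|x|\le2h$.

If $|x|>2h$, then $B(x,h)$ also lies in the cone with vertex $0$, axis $x$ and half-angle $\arcsin(h/|x|)$. This cone contains a fraction $\lesssim(h/|x|)^{d-1}$ of each sphere centred at $0$. Since $f$ is constant on these spheres,

$$
\int_{B(x,h)}f\lesssim\Big(\frac h{|x|}\Big)^{d-1}\int_{B_{h+|x|}}f .
$$

Now divide by $|B_h|$. ∎

**Lemma 2.** *Let $u\in C_c^1(\mathbb R^d)$ be radial and let $h>0$. Then*

$$
\|\Delta_hu\|_r\lesssim h^{d/r-\mu}\,[u]\qquad\text{for } p\le r<\infty, \tag{8}
$$

$$
\|\Delta_hu\|_t\lesssim h^{d/t-\nu}M(u)\qquad\text{for } \tau<t<\infty. \tag{9}
$$

*Proof of (8).* By (6) we may take $h=1$. First,

$$
\omega:=\iint_{|y-z|<3}|u(y)-u(z)|^p\,dy\,dz\lesssim[u]^p .
$$

For $s<1$ this follows from the definition of $[u]$. For $s=1$ it follows from $\|u(\cdot+w)-u\|_p\le|w|\,\|\nabla u\|_p$.

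Next, $\Delta_1u(x)$ is the mean of $u(y)-u(z)$ over $B(x,1)\times B(x,2)$. By Hölder's inequality,

$$
|\Delta_1u(x)|^p\lesssim\int_{B(x,1)}\int_{B(x,2)}|u(y)-u(z)|^p\,dz\,dy .
$$

The right side is at most $\omega$, and its integral in $x$ is at most $|B_1|\,\omega$. Hence $\|\Delta_1u\|_r\lesssim[u]$ for $r=\infty$ and $r=p$, and so for all $r$ in between.

*Proof of (9).* It suffices to prove the bound for $A_hu$. By (6) and homogeneity we may take $h=1$ and $M(u)=1$. Let $F=A_1(|u|^q)$, so that $|A_1u|^q\le F$.

The sets $S_R=\{x:R\le1+|x|<2R\}$, for $R=1,2,4,\dots$, partition $\mathbb R^d$. Lemma 1 and Fubini's theorem give, respectively,

$$
\sup_{S_R}F\lesssim R^{-(d-1-\lambda)},\qquad \int_{S_R}F\le\int_{B_{2R}}|u|^q\lesssim R^{\lambda}.
$$

Since $t>\tau>q$, it follows that

$$
\int|A_1u|^t\le\sum_R\int_{S_R}F^{t/q}
\lesssim\sum_RR^{\lambda-(t/q-1)(d-1-\lambda)}
=\sum_RR^{(d-1)(1-t/\tau)}\lesssim1 .
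$$

This proves (9). ∎

### 2.3. Case (i)

Let $[g]=M(g)=1$. By (5) and $\kappa>1$, we can fix $\varepsilon>0$ so small that both values $\theta=a\pm\varepsilon$ lie in $(0,1)$ and satisfy

$$
k:=\gamma\Big(\frac\theta p+\frac{1-\theta}\tau\Big)>1 .
$$

For either value of $\theta$, put $r=kp>p$ and $t=k\tau>\tau$. Then $1/\gamma=\theta/r+(1-\theta)/t$. Hölder's inequality, Lemma 2 and (7) give

$$
\|\Delta_hg\|_\gamma\le\|\Delta_hg\|_r^{\theta}\,\|\Delta_hg\|_t^{1-\theta}
\lesssim h^{d/\gamma-\theta\mu-(1-\theta)\nu}=h^{(\theta-a)(\nu-\mu)} .
$$

Using both values of $\theta$, we obtain

$$
\|\Delta_hg\|_\gamma\lesssim\min(h^\delta,h^{-\delta}),\qquad\delta=\varepsilon|\nu-\mu|>0 .
$$

Since $g\in C_c^1$, we have $A_hg\to g$ as $h\to0$ and $A_hg\to0$ as $h\to\infty$, pointwise. Thus $g=\sum_{j\in\mathbb Z}\Delta_{2^j}g$, and

$$
\|g\|_\gamma\le\sum_{j\in\mathbb Z}\|\Delta_{2^j}g\|_\gamma\lesssim\sum_{j\in\mathbb Z}2^{-\delta|j|}\lesssim1 .
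$$

This proves case (i). ∎

### 2.4. Case (ii)

The equation $\kappa=1$ reads $(d-1)\beta_1+(d+\alpha-2)\beta_2=(d-1)/\gamma$. Subtracting it from the second equation in (1) gives

$$
\frac1\gamma=(1-sp)\beta_1+2\beta_2=a\Big(\frac1p-s\Big)+\frac{1-a}q . \tag{10}
$$

In case (ii) we have $1/p-s=1/q$. Therefore $\gamma=q$ and $s<1$.

Let $[g]=M(g)=1$. Then $\int_{B_1}|g|^q\le1$, so it remains to bound

$$
N=\|g\|_{L^q(\Omega)},\qquad\Omega=\{|x|\ge1\}.
$$

This number is finite, and we may assume it is positive. Put

$$
D(x)=\Big(\int\frac{|g(x)-g(y)|^p}{|x-y|^{d+sp}}\,dy\Big)^{1/p}.
$$

Then $\|D\|_p=1$. Also $0<D(x)<\infty$ for every $x$, because $g$ is nonconstant, bounded and Lipschitz.

Fix $x\in\Omega$ and $h>0$. The half-ball $H=\{y\in B(x,h):(y-x)\cdot x\ge0\}$ lies in $\Omega$. Average the inequality $|g(x)|\le|g(x)-g(y)|+|g(y)|$ over $y\in H$ and use Hölder's inequality:

$$
|g(x)|\le\Big(\frac1{|H|}\int_H|g(x)-g(y)|^p\,dy\Big)^{1/p}+\Big(\frac1{|H|}\int_H|g|^q\Big)^{1/q}
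\lesssim h^sD(x)+h^{-1/q}N .
$$

For the last term we used Lemma 1 with $f=|g|^q\mathbf 1_\Omega$, together with $h+|x|\ge1$.

Choose $h=(N/D(x))^p$. Since $sp=1-p/q$, both terms on the right equal $N^{1-p/q}D(x)^{p/q}$. Hence

$$
|g(x)|^q\lesssim N^{q-p}D(x)^p\qquad(x\in\Omega).
$$

Integrating over $\Omega$ gives $N^q\lesssim N^{q-p}$, that is, $N\lesssim1$. This completes the proof of (4) and of the Theorem. ∎

## 3. Optimality

This section is not needed for the proof above. For completeness, we prove the two converse results of [10, Theorems 1.4 and 1.5]. The test functions are the thin shells used in [2, 10].

**Proposition.** *Let $0<\alpha<d$, assume (1), and suppose that (2) holds. If $\alpha>1$, then (i) or (ii) holds. If $\alpha\le1$, then $(\beta_1+\beta_2)\gamma\ge1$.*

*Proof.* Fix a nonzero $\eta\in C_c^\infty(0,1)$. Implicit constants may now depend on $\eta$ and on the constant in (2), and $X\approx Y$ means $X\lesssim Y\lesssim X$.

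*One shell.* For $R\ge2$ let $u_R(x)=\eta(|x|-R)$. It is supported in $\Sigma=\{R<|x|<R+1\}$, and

$$
\|u_R\|_\gamma^\gamma\approx R^{d-1},\qquad [u_R]^p\lesssim\|u_R\|_p^p+\|\nabla u_R\|_p^p\lesssim R^{d-1}.
$$

For $s<1$, the bound on $[u_R]$ follows by splitting the double integral at $|x-y|=1$.

A sphere meets a ball of radius $\ell$ in a set of area $\lesssim\ell^{d-1}$, so $|\Sigma\cap B(x,\ell)|\lesssim\ell^{d-1}$. Hence, for $x\in\Sigma$,

$$
\int_\Sigma|x-y|^{\alpha-d}\,dy\lesssim1+\sum_{1\le2^j\le3R}2^{j(\alpha-1)} .
$$

Thus $E(u_R)\lesssim R^{d+\alpha-2}$ if $\alpha>1$, and $E(u_R)\lesssim R^{d-1}\log R$ if $\alpha\le1$. Letting $R\to\infty$ in (2) gives $\kappa\ge1$ in the first case and $(\beta_1+\beta_2)\gamma\ge1$ in the second.

*Many shells.* It remains to exclude the case in which $\alpha>1$, $\kappa=1$ and $\sigma:=s-1/p+1/q\ne0$. Put

$$
\rho=R^{\sigma/(\nu-\mu)},\qquad v_R(x)=R^{1/q}\rho^{-\nu}\,u_R(Rx/\rho).
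$$

Then $v_R$ is supported in $\{\rho<|x|<2\rho\}$. The quantity $E^{1/(2q)}$ scales as $M$ does in (6), and (10) says that $1/q-1/\gamma=a\sigma$. The estimates for $u_R$ therefore give

$$
[v_R]\lesssim R^\sigma\rho^{\mu-\nu}=1,\qquad E(v_R)\lesssim1,\qquad
\|v_R\|_\gamma\approx R^{1/q-1/\gamma}\rho^{a(\mu-\nu)}=1 .
$$

Since $\sigma\ne0$, the radius $\rho$ tends to $0$ or to $\infty$ as $R\to\infty$. Choose $R_1,R_2,\dots$ so that the corresponding radii $\rho_j$ are monotone and consecutive ones differ by a factor of at least $4$. Let $g=v_{R_1}+\dots+v_{R_n}$.

The supports are disjoint, so $\|g\|_\gamma^\gamma\approx n$ and $[g]^p\lesssim n$. For $s<1$ the latter holds because, for given $x$ and $y$, at most two of the differences $v_{R_j}(x)-v_{R_j}(y)$ are nonzero.

By (3), $\int|v_{R_j}|^q\lesssim\rho_j^\lambda$. If $\rho_i<\rho_j$, the two supports are at distance at least $\rho_j/2$. The corresponding cross term in $E(g)$ is therefore $\lesssim(\rho_i/\rho_j)^\lambda\le4^{-\lambda|i-j|}$. Summing gives $E(g)\lesssim n$.

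Now (2) yields $n\lesssim n^{(\beta_1+\beta_2)\gamma}$ for all $n$. This is impossible, because $\alpha>1$ implies $(\beta_1+\beta_2)\gamma<\kappa=1$. ∎
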